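\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\hp}{\widehat\phi}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fbe}{F_{\rm be}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title[A Sharp Criterion for Bose--Einstein Condensation]
{A Sharp Criterion for Bose--Einstein Condensation without a Relaxation Assumption}
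\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when all conservative isotropic measure solutions of the spatially homogeneous quantum Boltzmann equation condense below the critical temperature. Suppose that the Fourier transform $\hp$ of the interaction potential is bounded, positive away from the origin and nondecreasing, and that $\hp(r)/r$ is nonincreasing. Then every solution has a zero-energy atom after a finite time if and only if
\[
 \int_0^{1/3}\frac{r\log\log(1/r)}{\hp(r)^2}\,dr<\infty .
\]
In that case the solutions converge strongly to equilibrium, uniformly for given mass and energy. We prove the same conclusions for every solution when the scattering factor is monotone with degeneracy exponent $0\leq\eta<1$, which removes the relaxation hypothesis from a theorem of Luo and Liu. Finite-time condensation is also obtained for a class of kernels that need not be nondecreasing, including those of Gaussian and Yukawa potentials. The proofs use an entropy inequality valid for arbitrary measure solutions, and the fact that a degenerate kernel lets one energy shell amplify the mass at all lower scales at a common rate.
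\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and the condensation problem}
A spatially homogeneous gas of bosons is described at the kinetic level by the equation of Nordheim \cite{Nordheim} and Uehling--Uhlenbeck \cite{UU},
\begin{equation}\label{eq:BN}
 \partial_tf=\int_{\mathbb R^3}\int_{\mathbb S^2}B(v-v_*,\omega)
 \bigl[f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\bigr]\,d\omega\,dv_* .
\end{equation}
Here $f,f_*,f',f_*'$ are the values of the density at $v$, $v_*$, $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$, and
\[
 B(v-v_*,\omega)=(4\pi)^{-2}|(v-v_*)\cdot\omega|\,\Phi(|v-v'|,|v-v_*'|).
\]
In the weak-coupling limit \cite{BCEP}, a radial potential $\phi$ produces the scattering factor
\begin{equation}\label{eq:potential}
 \Phi(r,\rho)=\bigl(\hp(r)+\hp(\rho)\bigr)^2 .
\end{equation}
Hard spheres correspond to $\Phi\equiv1$. Lu \cite{Lu04} constructed global isotropic solutions as measures $F_t$ in the energy variable $x=|v|^2/2$. Their uniqueness is not known in general. Below the critical temperature the equilibrium has an atom at $x=0$, and one asks for which $\Phi$ the solutions acquire such an atom.

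For hard spheres, Lu \cite{Lu05} obtained convergence to equilibrium away from $x=0$ from entropy estimates for cutoff kernels. Condensation from concentrated data was proved in \cite{Lu13,Lu14,EV15}. Escobedo and Vel\'azquez \cite{EV14} showed that every hard-sphere solution below the critical temperature condenses within a time determined by its mass and energy.

Cai and Lu considered factors that are nondecreasing in each variable and satisfy
\begin{equation}\label{eq:CL}
 b_0\min\{1,(r^2+\rho^2)^\eta\}\leq\Phi(r,\rho)\leq1 .
\end{equation}
They constructed solutions that converge strongly to equilibrium at an algebraic rate, for all data if $\eta<1/4$ \cite{CL19}, and for concentrated data if $\eta<1$ \cite{CL26}. They also showed that no atom is created if $\Phi\in C_b^2$ and $\Phi\leq\min\{1,r^2+\rho^2\}$ \cite{CL26}; see also \cite{Cai}. Luo and Liu \cite{LL} then proved, for monotone factors with \eqref{eq:CL} and any $\eta<1$, that a solution below the critical temperature condenses and converges strongly \emph{provided} that it relaxes semi-strongly. The solutions constructed by Cai and Lu do relax, so each datum has at least one condensing solution. A power-law threshold for a related wave kinetic equation, again for constructed solutions, is found in \cite{LL2}.

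These results leave two questions open. Does every solution condense? And where, between the powers $\eta<1$ and $\eta=1$, does condensation stop? We answer the first question for a class of factors wider than that of \cite{LL}.

\begin{assumption}[General scattering factors]\label{ass:A}
The function $\Phi\in C([0,\infty)^2)$ is symmetric, and $0<\Phi\leq1$ on $(0,\infty)^2$. There is $K\geq0$ such that $\rho\mapsto\Phi(r,\rho)+K\rho^2$ is nondecreasing for every $r$.
\end{assumption}

This assumption is in force throughout. Where stated, we add one or both of the conditions
\begin{gather}
 \Phi(r,\rho)\geq b_0(r\wedge\rho)^{2\eta}\quad\text{on }(0,1]^2,
 \quad\text{for some }b_0>0\text{ and }0\leq\eta<1,\label{eq:power}\\
 \inf_{r,\rho\geq1}\Phi(r,\rho)>0.\label{eq:hard}
\end{gather}
The factors of \cite{LL} satisfy all three requirements. The Gaussian and Yukawa choices $\hp(r)=\frac12e^{-r^2}$ and $\hp(r)=\frac12(1+r^2)^{-1}$ satisfy Assumption~\ref{ass:A} and \eqref{eq:power}. We answer the second question for the following potentials.

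\begin{assumption}[Sublinear amplitudes]\label{ass:B}
The factor $\Phi$ is given by \eqref{eq:potential}, where $\hp$ is continuous and nondecreasing, $0<\hp\leq1/2$ on $(0,\infty)$, and $\hp(r)/r$ is nonincreasing.
\end{assumption}

The last condition holds whenever $\hp$ is concave. Assumption~\ref{ass:B} implies Assumption~\ref{ass:A} with $K=0$, and it implies \eqref{eq:hard}.

\subsection{Basic notions and notation}
Fix $N,E>0$. Let $\cM$ be the set of nonnegative Borel measures $F$ on $[0,\infty)$ with $\int dF=N$ and $\int x\,dF=E$. A \emph{solution} always means a conservative isotropic measure solution $(F_t)_{t\geq0}\subset\cM$, as defined in Section~\ref{sec:weak}. A statement holds \emph{uniformly} if it is uniform over all solutions with these values of $N$ and $E$.

Put $d\m=\sqrt x\,dx$. The equilibrium $\Fbe$ is the unique element of $\cM$ of the form
\begin{equation}\label{eq:BE}
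 \frac{\m}{Ae^{\beta x}-1}+N_c\delta_0,\qquad A\geq1,\quad\beta>0,\quad N_c\geq0,\quad(A-1)N_c=0 .
\end{equation}
Its condensate is
\begin{equation}\label{eq:Nc}
 N_c=\bigl(1-(\overline T/\overline T_c)^{3/5}\bigr)_+N,
 \qquad \overline T/\overline T_c=c_*EN^{-5/3},
\end{equation}
where $c_*\approx2.272$ is an absolute constant \cite{Lu04,CL19}. If $F=f\m+\nu$ with $\nu$ singular, the entropy of $F$ is
\[
 S(F)=\int H(f)\,d\m,\qquad H(f)=(1+f)\log(1+f)-f\log f .
\]
Semi-strong and strong convergence refer to $\|\mu\|_1^\circ=\int x\,d|\mu|$ and $\|\mu\|_1=\int(1+x)\,d|\mu|$, respectively. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim$ depend only on $N$, $E$ and $\Phi$.

\subsection{Main results}
The first theorem shows that the relaxation hypothesis of \cite[Theorem~1.2]{LL} is always satisfied.

\begin{theorem}[Relaxation of every solution]\label{thm:relax}
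Under Assumption~\ref{ass:A}, the entropy of every solution is nondecreasing. If \eqref{eq:hard} also holds, then $\|F_t-\Fbe\|_1^\circ\to0$ uniformly as $t\to\infty$.
\end{theorem}

\begin{theorem}[Condensation of every solution]\label{thm:cond}
Suppose that Assumption~\ref{ass:A} and \eqref{eq:power} hold, and that $\overline T/\overline T_c<1$. There are $T_*,n_*>0$, depending only on $N,E,\Phi$, such that every solution satisfies
\begin{equation}\label{eq:cond}
 F_t(\{0\})\geq n_*\quad\text{for all }t\geq T_*,
 \qquad \liminf_{t\to\infty}F_t(\{0\})\geq N_c .
\end{equation}
If \eqref{eq:hard} also holds, then
\begin{equation}\label{eq:strong}
 F_t(\{0\})\to N_c\quad\text{and}\quad\|F_t-\Fbe\|_1\to0
 \qquad\text{uniformly as }t\to\infty .
\end{equation}
\end{theorem}

The third theorem gives the exact threshold.

\begin{theorem}[Sharp condensation criterion]\label{thm:sharp}
Suppose that Assumption~\ref{ass:B} holds and that $\overline T/\overline T_c<1$. Set
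\[
 \cI=\int_0^{1/3}\frac{r\log\log(1/r)}{\hp(r)^2}\,dr .
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\cI<\infty$, then \eqref{eq:cond} and \eqref{eq:strong} hold for all solutions.
\item If $\cI=\infty$, there is an absolutely continuous $F_0\in\cM$ such that every solution starting from $F_0$ satisfies $F_t(\{0\})=0$, and hence $\|F_t-\Fbe\|_1\geq N_c$, for all $t\geq0$.
\item If even $\int_0^1r\,\hp(r)^{-2}\,dr=\infty$, then the conclusion of \textup{(ii)} holds for every $F_0\in\cM$ with $\int x^{-1/2}\,dF_0<\infty$, in particular for all bounded densities.
\end{enumerate}
\end{theorem}

For example, let $\hp(r)=r(\log\frac1r)^{\alpha}(\log\log\frac1r)^{\beta}$ near $r=0$, with $\alpha>0$. All solutions condense exactly when $\alpha>1/2$, or $\alpha=1/2$ and $\beta>1$. These amplitudes lie between the condensation and non-condensation results of \cite{CL26,LL}.

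We note three limits of these statements. They contain no rate of convergence, whereas \cite{CL19,CL26} give rates for the solutions constructed there. Without \eqref{eq:hard} we do not exclude an escape of energy to infinity as $t\to\infty$. Finally, when (ii) applies and (iii) does not, our datum has an unbounded density, and we do not decide what happens to bounded ones.

\subsection{Strategy of the proofs}
To prove the entropy inequality for a given solution, we mollify the solution itself. The reduced collision kernel is unbounded only when two energies are small. Such a collision moves a third particle by a small amount $h$, at a rate of order at most $|h|^{-1/2}$. A one-sided commutator estimate, in the spirit of DiPerna and Lions \cite{DL}, shows that this move costs at most $C|h|^{3/4}$ in entropy. The singular collisions can therefore be discarded. The resulting dissipation bound places a mass of nearly $N_c$ close to $x=0$ at most times.

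It remains to decide whether this mass can stay at small positive energies. Let $A_k$ be the mass at energies of order $2^{-k}$, and let $a_k\approx2^k\hp(2^{-k/2})^2$ be the collision rate there. Then $\cI<\infty$ means that $\sum_k(\log k)/a_k<\infty$. The argument of \cite{LL} uses the action of each shell on a nearby lower scale. We also keep a term of the cubic form that is dropped there. It vanishes for hard spheres, but for degenerate kernels it lets a shell act on \emph{all} lower scales. The following model for the tails $X_k=\sum_{j>k}A_j$ serves only as a guide:
\[
 X_k'=X_k\sum_{j\leq k}a_jA_j^2 .
\]
We prove a lower bound of this type. A weighted Cauchy--Schwarz inequality then shows that small positive energies carry little mass on time average when $\cI<\infty$.

The model also explains the logarithm. It gives $(\log(X_k/A_k))'\leq Na_kA_k$, so $\sum_ka_k^{-1}\log(X_k/A_k)$ grows at most linearly in time. If an atom has formed, then $X_k\geq c$ for all $k$. Since $\log(1/A_k)\geq\log a_k-a_kA_k$, this forces $\sum_k(\log a_k)/a_k<\infty$, and hence $\cI<\infty$. To carry this out for \eqref{eq:BN}, we bound the growth of a tail from above and that of a shell from below by the same principal rate, which cancels in their ratio.

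\subsection{Organization of the paper}
Section~\ref{sec:weak} recalls the weak formulation and estimates the reduced kernel. Section~\ref{sec:entropy} proves Theorem~\ref{thm:relax}. Section~\ref{sec:growth} gives the growth estimate for low-energy mass, and Section~\ref{sec:multi} sums it over the scales. Theorems~\ref{thm:cond} and \ref{thm:sharp}(i) are proved in Section~\ref{sec:cond}, and the rest of Theorem~\ref{thm:sharp} in Section~\ref{sec:non}.

\section{Weak formulation and estimates for the reduced kernel}\label{sec:weak}

\subsection{The reduced kernel and measure solutions}
We use the formulation of \cite[Section~1]{CL19}. Put
\[
 J(x,y)=\bigl[|\sqrt x-\sqrt y|,\sqrt x+\sqrt y\bigr],\qquad
 p(x,y,\sigma)=x-\frac{(x-y+\sigma^2)^2}{4\sigma^2}.
\]
The function $p$ is symmetric in $x,y$, and $0\leq p\leq x\wedge y$ for $\sigma\in J(x,y)$. Write $x_*=y+z-x$. When the four energies are positive, $W(x,y,z)=w(x,x_*,y,z)/\sqrt{xyz}$, where
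\[
 w=\frac1{4\pi}\int_{J(x,y)\cap J(z,x_*)}\int_0^{2\pi}
 \Phi\Bigl(\sqrt2\sigma,\sqrt2\,\bigl|\sqrt{p(z,x_*,\sigma)}+e^{\mathrm i\theta}\sqrt{p(x,y,\sigma)}\bigr|\Bigr)\,d\theta\,d\sigma .
\]
The interval of integration has length $2\min\{x,x_*,y,z\}^{1/2}$, and $w>0$. The formula is invariant under $(x,x_*)\leftrightarrow(y,z)$. The function $w$ is also invariant under $y\leftrightarrow z$ \cite[Lemma~6.3]{CL19}, and therefore under $x\leftrightarrow x_*$. On the boundary,
\[
 W(0,y,z)=\frac{\Phi(\sqrt{2y},\sqrt{2z})}{\sqrt{yz}},\qquad
 W(x,0,z)=W(x,z,0)=\frac{\Phi(\sqrt{2x},\sqrt{2(z-x)})}{\sqrt{xz}}
\]
for $y,z>0$ and for $0<x\leq z$, respectively. In all other cases $W=0$. Set
\[
 \Delta\varphi=\varphi(x)+\varphi(x_*)-\varphi(y)-\varphi(z),\qquad
 \cJ[\varphi](y,z)=\frac12\int_0^{y+z}W\Delta\varphi\,d\m(x).
\]
A family $(F_t)_{t\geq0}\subset\cM$ is a solution if, for each $\varphi\in C_b^2([0,\infty))$, the map $t\mapsto\int\varphi\,dF_t$ is $C^1$ and
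\begin{equation}\label{eq:weak}
 \frac d{dt}\int\varphi\,dF_t=\iint\cJ[\varphi]\,dF_t^{\otimes2}+\iiint W\Delta\varphi\,dF_t^{\otimes3}.
\end{equation}
Every $F_0\in\cM$ is the initial value of a solution, and \eqref{eq:weak} extends to $\varphi\in C_b^1$ with Lipschitz derivative; see \cite{Lu04,Lu13} and \cite[Section~1]{CL19}. Solutions are narrowly continuous, and the densities used below can be chosen jointly Borel in $(t,x)$ by differentiation of measures. All our time integrals are thus well defined.

We need one more known result.

\begin{lemma}[{Cai--Lu \cite[Lemma~2.1]{CL19}}]\label{lem:CL}
Every $F\in\cM$ satisfies $(\|F-\Fbe\|_1^\circ)^2\lesssim S(\Fbe)-S(F)$. If $\overline T/\overline T_c<1$, then also
\[
 \|F-\Fbe\|_1\leq2|F(\{0\})-N_c|+C(\|F-\Fbe\|_1^\circ)^{1/3}.
\]
\end{lemma}

Since $\Phi\leq1$, the kernel $W$ is at most the inverse square root of the product of the two largest of $x,y,z$. Together with $W=0$ for $x>y+z$, this gives
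\begin{equation}\label{eq:Wbasic}
 W\sqrt x\leq(y\vee z)^{-1/2},\qquad W\sqrt y\leq(x\vee z)^{-1/2},\qquad W\min\{|x-y|,|x-z|\}\leq1 .
\end{equation}
In particular $|W\Delta\varphi|\leq2\sup_{[0,y+z]}|\varphi'|$ and $\frac12\int W\,d\m(x)\leq\sqrt{y\vee z}$.

For $d\geq0$, let $\overline\Phi(x,y;d)$ be the average of $\Phi(\sqrt2\sigma,\sqrt2Y)$ over $\sigma\in J(x,y)$ and $\theta\in[0,2\pi]$, where
\[
 Y=\bigl|\sqrt{d+p}+e^{\mathrm i\theta}\sqrt p\bigr|,\qquad p=p(x,y,\sigma).
\]
From $Y^2=d+2p+2\cos\theta\sqrt{p(d+p)}$ we obtain
\begin{equation}\label{eq:Y}
 0\leq\partial_dY^2\leq2,\qquad \sqrt d-\sqrt{x\wedge y}\leq Y\leq\sqrt d+2\sqrt{x\wedge y}.
\end{equation}
Hence $d\mapsto\overline\Phi(x,y;d)+4Kd$ is nondecreasing. If $z\geq x$, then $J(x,y)\subset J(z,x_*)$ and $p(z,x_*,\sigma)=p(x,y,\sigma)+z-x$. Therefore
\begin{equation}\label{eq:Wavg}
 W(x,y,z)=\frac{\overline\Phi(x,y;z-x)}{\sqrt{(x\vee y)z}}\qquad\text{if }z\geq x\text{ and }(x\vee y)z>0 .
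\end{equation}

\subsection{The symmetrized cubic form}
As in \cite{Lu13,EV15,CL19}, we symmetrize the cubic term. It equals $\frac13\iiint\cG[\varphi]\,dF^{\otimes3}$, where $\cG[\varphi]$ is symmetric in its three variables and vanishes if two of them are zero. We call $(x,y,z)$ an \emph{ordered triple} if $0\leq x\leq y\leq z$ and $y>0$, and we then write $h=z-y$. For such a triple,
\begin{equation}\label{eq:G}
 \cG[\varphi]=W_1\Delta_1+W_2\Delta_2+W_3\Delta_3,
\end{equation}
where
\begin{align*}
 \Delta_1&=\varphi(x)+\varphi(y+z-x)-\varphi(y)-\varphi(z),&
 \sqrt{yz}\,W_1&=\overline\Phi(x,y;z-x),\\
 \Delta_2&=\varphi(y)+\varphi(x+h)-\varphi(x)-\varphi(z),&
 \sqrt{yz}\,W_2&=\overline\Phi(x,y;h)=\overline\Phi(x,x+h;y-x),\\
 \Delta_3&=\varphi(z)+\varphi(x-h)-\varphi(x)-\varphi(y),&
 \sqrt{yz}\,W_3&=\sqrt{1-h/x}\;\overline\Phi(x-h,x;z-x).
\end{align*}
The third line applies for $h<x$, and we set $W_3=0$ otherwise. The coefficients are $W(x,y,z)$, $W(y,x,z)$ and $W(z,x,y)$. They are computed from \eqref{eq:Wavg} and the identities
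\[
 w(y,x+h,x,z)=w(x,z,x+h,y),\qquad w(z,x-h,x,y)=w(x-h,z,x,y).
\]
The monotonicity in $d$ gives
\begin{equation}\label{eq:W21}
 W_2-W_1\leq4K(y-x)/\sqrt{yz}\leq4K .
\end{equation}

\subsection{Estimates for sublinear amplitudes}
Under Assumption~\ref{ass:B}, set
\[
 a(x)=\hp(\sqrt x)^2/x,\qquad q(y,z)=a(z)(y/z)^{1/4}.
\]
Then $a(x)$ is nonincreasing and $xa(x)$ is nondecreasing. We denote by $W_1^0,W_2^0$ the values of $W_1,W_2$ at $(0,y,z)$. The next lemma is used only in Section~\ref{sec:non}.

\begin{lemma}[Comparison of the coefficients]\label{lem:coeff}
Under Assumption~\ref{ass:B}, ordered triples satisfy the following bounds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $W_2\leq W_1\lesssim a(z)\sqrt{z/y}$ and $W_1-W_2\lesssim a(z)\sqrt{y/z}$. If $h<x$, then $z\leq2y$ and $W_3\lesssim a(z)\sqrt{1-h/x}$.
\item If $h>0$, then $|(W_1-W_2)-(W_1^0-W_2^0)|\lesssim q(y,z)\min\{1,x/(y\wedge h)\}^{1/8}$.
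\item If $z\leq2y$, then $|W_1-W_1^0|\lesssim a(z)\sqrt{x/y}$. If also $x>0$, then $|W_2-W_3|\lesssim a(z)(\sqrt{x/y}+h/x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r'\leq r$ we have $0\leq\hp(r)-\hp(r')\leq\hp(r)(1-r'/r)$. All arguments of $\Phi$ that occur are $O(\sqrt z)$. For such arguments, $\Phi\lesssim za(z)$ and
\begin{equation}\label{eq:Lip}
 |\Phi(r,\rho)-\Phi(r',\rho')|\lesssim za(z)\Bigl(\frac{|r-r'|}{r\vee r'}+\frac{|\rho-\rho'|}{\rho\vee\rho'}\Bigr).
\end{equation}
The bound on $\Phi$ and \eqref{eq:W21} give (i), except for the estimate of $W_1-W_2$ when $z\geq8y$. In that case compare $\overline\Phi(x,y;z-x)$ with $\overline\Phi(x,y;h)$. By \eqref{eq:Y}, the two values of $Y^2$ are comparable to $z$ and differ by at most $2y$, so \eqref{eq:Lip} gains a factor $y/z$.

In the same two averages $\sigma=\sqrt y+O(\sqrt x)$, while $Y=\sqrt z+O(\sqrt x)$ and $Y=\sqrt h+O(\sqrt x)$, respectively. Thus
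\[
 |W_1-W_1^0|\lesssim a(z)\sqrt{z/y}\sqrt{x/y},\qquad
 |W_2-W_2^0|\lesssim a(z)\sqrt{z/y}\sqrt{x/(y\wedge h)} .
\]
This gives the first part of (iii). The left side of (ii) is also $O(a(z)\sqrt{y/z})$ by (i). The geometric mean of its two bounds, with weights $1/4$ and $3/4$, completes the proof of (ii).

The second part of (iii) follows from (i) if $h\geq x/2$. Otherwise compare $\overline\Phi(x,x+h;y-x)$ with $\overline\Phi(x-h,x;z-x)$. In both averages $Y=\sqrt y+O(\sqrt x)$, and the range of $\sigma$ differs from $[0,2\sqrt x]$ by a set of length $O(h/\sqrt x)$. Both therefore equal the mean of $\Phi(\sqrt2\sigma,\sqrt{2y})$ over $[0,2\sqrt x]$, up to $O(za(z)(\sqrt{x/y}+h/x))$. Since $\sqrt{1-h/x}=1+O(h/x)$, the claim follows.
\end{proof}

\section{Entropy inequality and relaxation for arbitrary solutions}\label{sec:entropy}

For $F=f\m+\nu\in\cM$, let $\overline F=\m+F$ and $g=dF/d\overline F$. Thus $g=f/(1+f)$ Lebesgue almost everywhere, and $g=1$ almost everywhere for $\nu$. The use of $f/(1+f)$ to reduce Bose equilibria to Maxwellians goes back to \cite{Lu05}. We work with the reduced dissipation
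\begin{equation}\label{eq:D}
 \cD(F)=\frac14\iiint W(x,y,z)\bigl(g(x)g(x_*)-g(y)g(z)\bigr)^2\,d\m(x)\,d\overline F(y)\,d\overline F(z).
\end{equation}

\begin{proposition}[Entropy inequality]\label{prop:H}
Every solution satisfies
\[
 S(F_{t_2})-S(F_{t_1})\geq\int_{t_1}^{t_2}\cD(F_t)\,dt,\qquad0\leq t_1\leq t_2 .
\]
\end{proposition}

We have $H'(f)=\log(1+1/f)$ and
\begin{equation}\label{eq:H}
 fH'(f)\leq\min\{1,\sqrt f,H(f)\},\qquad H(f)^4\lesssim f,\qquad\int(1+x^{3/4})H(f)\,d\m\leq C .
\end{equation}
The last bound follows from $H(f)\leq\lambda f-\log(1-e^{-\lambda})$ with $\lambda=1+x^{1/4}$.

\subsection{Mollification and small jumps}
Fix $R\geq2$ and put $I=[1/R,R]$. For $0<\kappa\leq1$, let $\zeta_\kappa(v)=(\pi\kappa\cosh(v/\kappa))^{-1}$. This is an even approximate identity with $|\zeta_\kappa'|\leq\zeta_\kappa/\kappa$. Given $F\in\cM$, define
\[
 n_\kappa=\zeta_\kappa*F,\qquad u_\kappa(\xi)=\one_I(\xi)H'\bigl(n_\kappa(\xi)/\sqrt\xi\bigr),\qquad\varphi_\kappa=\zeta_\kappa*u_\kappa .
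\]
Since $F([0,2E/N])\geq N/2$, we have $n_\kappa\geq e^{-C_R/\kappa}$ on $I$. Consequently,
\begin{equation}\label{eq:u}
 0\leq u_\kappa\leq C_R/\kappa,\qquad u_\kappa n_\kappa\leq\sqrt R,\qquad
 \sup_{F\in\cM}\ \sup_{[0,1/(2R)]}|\varphi_\kappa'|\to0\quad\text{as }\kappa\to0 .
\end{equation}

\begin{lemma}[Entropy cost of a small jump]\label{lem:jump}
Let $b:\mathbb R\to[0,L]$ be a Borel function with total variation at most $L$ on $[-2,R+2]$. For $|h|\leq1/(2R)$ and $0<\kappa\leq1$,
\[
 \int b(z)\bigl(\varphi_\kappa(z+h)-\varphi_\kappa(z)\bigr)\,dF(z)\geq-C_RL|h|^{3/4}.
\]
\end{lemma}

\begin{proof}
We may take $L=1$. Put $k(v)=\zeta_\kappa(v-h)-\zeta_\kappa(v)$ and $\ell=2(\kappa\vee|h|)^{3/4}$. Let $\underline b(\xi)$ and $o(\xi)$ be the infimum and the oscillation of $b$ on $[\xi-\ell,\xi+\ell]$. Then $\int_Io\,d\xi\leq2\ell$, and $\underline b$ has variation at most $2$ on $I$. The integral in the lemma equals
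\begin{equation}\label{eq:split}
 \int_Iu_\kappa(\xi)\underline b(\xi)\bigl(n_\kappa(\xi-h)-n_\kappa(\xi)\bigr)\,d\xi
 +\int_Iu_\kappa(\xi)\int\bigl(b(z)-\underline b(\xi)\bigr)k(\xi-z)\,dF(z)\,d\xi .
\end{equation}

Consider the second term. Where $|\xi-z|\leq\ell$, we use $0\leq b(z)-\underline b(\xi)\leq o(\xi)$ and $k\geq-\min\{1,|h|/\kappa\}\zeta_\kappa$. By \eqref{eq:u}, this region contributes at least
\[
 -2\sqrt R\,\ell\min\{1,|h|/\kappa\}\geq-4\sqrt R\,|h|^{3/4}.
\]
Where $|\xi-z|>\ell$, we have $|k|\leq|h|\kappa^{-2}e^{-\kappa^{-1/4}}$, so that region contributes at least $-C_R|h|$.

For the first term, let $\Psi(\xi,n)=\sqrt\xi\,H(n/\sqrt\xi)$ and $b_I=\one_I\underline b$. The function $\Psi$ is concave in $n$, and $u_\kappa=\partial_n\Psi(\xi,n_\kappa)$ on $I$. After a shift of variable, the first term is therefore at least
\[
 \int\bigl[b_I(\xi+h)\Psi(\xi+h,n_\kappa(\xi))-b_I(\xi)\Psi(\xi,n_\kappa(\xi))\bigr]\,d\xi .
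\]
We have $0\leq\partial_\xi\Psi\leq\Psi/(2\xi)$ and $\|b_I(\cdot+h)-b_I\|_{L^{4/3}}\lesssim|h|^{3/4}$. By \eqref{eq:H}, the function $\Psi(\xi,n_\kappa(\xi))$ is bounded in $L^4([1/(2R),R+1])$. H\"older's inequality now bounds the last integral below by $-C_R|h|^{3/4}$.
\end{proof}

\subsection{Proof of the entropy inequality}
\begin{proof}[Proof of Proposition~\ref{prop:H}]
Apply the construction above to $F=F_t$. By the chain rule and \eqref{eq:weak},
\begin{equation}\label{eq:dS}
 \frac d{dt}\int_IH\bigl(n_\kappa/\sqrt\xi\bigr)\,d\m(\xi)
 =\iiint W\Delta\varphi_\kappa\,d(F+\tfrac12\m)(x)\,dF(y)\,dF(z).
\end{equation}
We estimate the right side at a fixed time. Let $0<\delta<1/(8R)$, and let $\Sigma$ be the set where at least two of $x,y,z$ are at most $\delta$.

\step{Step 1: The cubic term on $\Sigma$.}
If $x,y,z\leq1/(4R)$, then $W\Delta\varphi_\kappa\to0$ uniformly as $\kappa\to0$, by \eqref{eq:Wbasic} and \eqref{eq:u}. If $x>1/(4R)$, then $W=0$ on $\Sigma$. By symmetry it remains to treat $x,y\leq\delta$ and $z>1/(4R)$. There $W(\varphi_\kappa(x)-\varphi_\kappa(y))\to0$ uniformly. By \eqref{eq:Wavg}, the rest of the integrand is
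\[
 \frac{b(z)}{\sqrt{x\vee y}}\bigl(\varphi_\kappa(z+y-x)-\varphi_\kappa(z)\bigr),\qquad
 b(z)=\one_{\{z>1/(4R)\}}\frac{\overline\Phi(x,y;z-x)}{\sqrt z}.
\]
Since $0\leq\overline\Phi\leq1$ and $\overline\Phi+4Kd$ is nondecreasing in $d$, Lemma~\ref{lem:jump} applies with $L=C_R$ and $h=y-x$. Thus the cubic term on $\Sigma$ is at least $-C_R\delta^{1/4}-o(1)$, uniformly in time.

\step{Step 2: The limit $\kappa\to0$ in the remaining terms.}
The measure
\[
 d\Pi=W\,\bigl(\one_{\Sigma^c}\,dF(x)+\tfrac12\,d\m(x)\bigr)\,dF(y)\,dF(z)
\]
is finite, because $W\leq1/\delta$ on $\Sigma^c$. Let $\Pi_1,\dots,\Pi_4$ be its images under $x,x_*,y,z$. Then $\Pi_3=\Pi_4\leq C_\delta(1+\sqrt y)F$, and the rest of \eqref{eq:dS} equals
\[
 \int_Iu_\kappa\;\zeta_\kappa*(\Pi_1+\Pi_2-2\Pi_3)\,d\xi .
\]
The mollification of a finite measure converges almost everywhere to the density of its absolutely continuous part. On $I$ we have $u_\kappa\,\zeta_\kappa*\Pi_3\leq C_{\delta,R}\,u_\kappa n_\kappa+o(1)$. This is bounded, and it tends to zero almost everywhere on $\{f=0\}$.

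We apply dominated convergence to $\Pi_3$ and Fatou's lemma to $\Pi_1+\Pi_2$, with the convention $0\cdot\infty=0$. The lower limit is then at least $\int\Delta\varphi\,d\Pi$, where
\[
 \varphi=u\,\one_{I\setminus Z},\qquad u=H'(f)\in(0,\infty],
\]
and $Z$ is a Lebesgue null set carrying the singular parts of $F,\Pi_1,\Pi_2$. The loss terms $\varphi(y),\varphi(z)$ are $\Pi$-integrable and the gain terms are nonnegative. This justifies the rearrangements below.

\step{Step 3: Collisions that leave $I$.}
We remove from $\Pi$ the part where $x_*\notin I$. From its quadratic term we also remove the part where $x\notin I$. We claim that the removed parts contribute at least $-CR^{-1/4}$, with $C$ independent of $R$ and $\delta$. By symmetry it suffices to bound the integral of $\varphi(y)$ over them. Note that $\varphi\,dF=\one_Iuf\,d\m$.

For the cubic term put $v=x\vee z$. By \eqref{eq:Wbasic}, we must bound $v^{-1/2}\int uf\,dy$ over those $y\in I$ for which $0\leq x_*\notin I$. The set where $x_*<1/R$ has length at most $v\wedge R^{-1}$, so it contributes at most $R^{-1/2}$. The set where $x_*>R$ lies in $[R-v,R]$. If $v\leq R/2$, then $uf\leq\sqrt f$ bounds its contribution by $(\int_{R/2}^Rf\,dy)^{1/2}\lesssim R^{-1/4}$. If $v>R/2$, its contribution is $O(R^{-1/2})$, because $\int_0^\infty uf\,dy\leq C$ by \eqref{eq:H}.

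For the quadratic term put $v=y\vee z$. The integral of $W\,d\m(x)$ over the removed set is at most
\[
 2v^{-1/2}(v\wedge R^{-1})+2\sqrt v\,\one_{\{v>R/2\}}\lesssim R^{-1/4}(1+v^{3/4}).
\]
Integration against $uf\,d\m(y)\,dF(z)$ and \eqref{eq:H} prove the claim.

\step{Step 4: Symmetrization.}
Write $F=\one_If\m+G$. Then $G\geq\nu$, and $\varphi=0$ almost everywhere for $G$. We expand what remains of $\int\Delta\varphi\,d\Pi$ by the number of factors $G$. The restriction to $\Sigma^c$ matters only if there are at least two. Subscripts $1,2,3,4$ denote values at $x,x_*,y,z$. Every energy that is not integrated against $G$ now lies in $I$. We use $u=-\log g$ and
\[
 \Xi(\alpha,\beta):=(\alpha-\beta)\log(\alpha/\beta)\geq(\alpha-\beta)^2,\qquad0\leq\alpha,\beta\leq1,
\]
with $\Xi(0,0)=0$.

With no factor $G$, the integrand is $w(f_1+\frac12)f_3f_4(u_1+u_2-u_3-u_4)$. By the symmetries of $w$, its integral is
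\begin{equation}\label{eq:G0}
 \frac14\iiint w\prod_{i=1}^4(1+f_i)\;\Xi(g_1g_2,g_3g_4)\,dx\,dy\,dz .
\end{equation}

With one factor $G$, the positions $y$ and $z$ together give $(1+f_1+f_2)f_4(u_1+u_2-u_4)$ after symmetrization in $x,x_*$. The position $x$ gives $-f_1f_2(u_1+u_2-u_4)$ after the exchange $(x,x_*)\leftrightarrow(y,z)$. By the boundary formulas for $W$, these symmetries also hold when the variable of $G$ is zero. The sum is
\begin{equation}\label{eq:G1}
 \iiint W\,(1+f_1)(1+f_2)(1+f_4)\,\Xi(g_1g_2,g_4)\,d\m(x)\,dG(y)\,d\m(z).
\end{equation}

With $G$ in the positions $y$ and $z$ there is no loss term, whichever measure is used for $x$. We keep only the quadratic part. Since $u_1+u_2\geq(1-g_1g_2)^2$, it is at least
\begin{equation}\label{eq:G2}
 \frac12\iiint W\,(1-g_1g_2)^2\,d\m(x)\,dG(y)\,dG(z).
\end{equation}

With $G$ in the positions $x$ and $y$ only, the integrand for $dG(x)\,dG(y)\,dz$ is $\one_{\{x\vee y>\delta\}}W\sqrt z\,f_4(u_2-u_4)$. We have $W(x,y,z)\sqrt z=W(y,x,x_*)\sqrt{x_*}$. Hence $f_4(u_2-u_4)$ may be replaced by $\frac12(f_4-f_2)(u_2-u_4)\geq0$. The positions $x$ and $z$ are treated in the same way.

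Let $\cD_R(F)$ be obtained from \eqref{eq:D} by restricting $x,x_*$ to $I$ and replacing $\overline F$ with $\one_I(1+f)\m+\nu$. The sum of \eqref{eq:G0}--\eqref{eq:G2} is at least $\cD_R(F)$.

\step{Step 5: Removal of the parameters.}
By Steps 1 and 2, the right side of \eqref{eq:dS} is bounded below uniformly in $t$ and $\kappa$. By the $L^4$ bound in \eqref{eq:H}, the integral on the left converges to $\int_IH(f_t)\,d\m$. Fatou's lemma in time gives
\[
 \int_I\bigl(H(f_{t_2})-H(f_{t_1})\bigr)\,d\m\geq\int_{t_1}^{t_2}\bigl(\cD_R(F_t)-CR^{-1/4}-C_R\delta^{1/4}\bigr)\,dt .
\]
Let $\delta\to0$ and then $R\to\infty$. Since $\cD_R\uparrow\cD$, the proposition follows.
\end{proof}

\subsection{Measures with small dissipation}
\begin{lemma}[Limits with vanishing dissipation]\label{lem:rigid}
Let $F_n\in\cM$ satisfy $\cD(F_n)\to0$. Along a subsequence, $F_n$ converges narrowly to a measure $F$, and $S(F_n)\to S(F)$. The limit is $N\delta_0$ or a Bose--Einstein equilibrium with mass $N$ and energy at most $E$. In particular $F(\{0\})\geq N_c$.
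\end{lemma}

\begin{proof}
By the energy bound we may assume that $F_n\to F$ narrowly, where $F$ has mass $N$ and energy at most $E$. We pass to further subsequences without comment.

\step{Case 1: $g_n\to0$ in $L^1_{\rm loc}([0,\infty))$.}
For $y,z\in I=[1/R,R]$ and $x\leq1/(16R)$, we have $W\geq c_R>0$ by \eqref{eq:Y} and \eqref{eq:Wavg}. Hence
\[
 \Bigl(\int_Ig_n^2\,d\overline F_n\Bigr)^2\leq C_R\Bigl(\cD(F_n)+\int_0^1g_n\,dx\Bigr)\to0 .
\]
It follows that $F_n(I)=\int_Ig_n\,d\overline F_n\to0$ for every $R$. Thus $F=N\delta_0$.

\step{Case 2: $\int_0^Lg_n\,dx\geq c>0$ for some $L$ and all $n$.}
Since $w>0$ and $0\leq g_n\leq1$, the difference $g_n(x)g_n(x_*)-g_n(y)g_n(z)$ is bounded and tends to zero locally in Lebesgue measure. Average it over $y\in(0,x+x_*)$ and integrate over $x_*\in(0,L)$. This gives
\[
 g_n(x)\int_0^Lg_n\,dx_*-\int_x^{x+L}\frac1v\int_0^vg_n(y)g_n(v-y)\,dy\,dv\to0\qquad\text{in }L^1_{\rm loc}.
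\]
The second term is bounded and $1$-Lipschitz in $x$. By the Arzel\`a--Ascoli theorem, $g_n\to g$ in $L^1_{\rm loc}$, where $g$ is continuous and not identically zero. Moreover, $g(x)g(x_*)=g(y)g(z)$ whenever $x+x_*=y+z$. Hence $g(x)=e^{-\beta x}/A$. Here $A\geq1$ because $g\leq1$, and $\beta>0$ because $\int g\,d\m\leq N$.

Now restrict $\cD(F_n)$ to $y\leq R$, $x\in[4R,5R]$ and $z\in[9R,10R]$, where $W\geq c_R$. Keep only $dF_n(y)\,d\m(z)$. Replacing $g_n$ by $g$ at $x,x_*,z$ makes an error $o(1)$, uniformly in $y$. Since $g(x)g(x_*)=g(y)g(z)$, we find
\[
 \int_{[0,R]}(g_n-g)^2\,dF_n\to0 .
\]
We can therefore pass to the limit in $(1-g_n)F_n=g_n\m$ and obtain $(1-g)F=g\m$. Thus $F$ has the form \eqref{eq:BE}.

\medskip
In both cases the densities $f_n=g_n/(1-g_n)$ converge almost everywhere to the density of the absolutely continuous part of $F$. By \eqref{eq:H} and Vitali's theorem, $S(F_n)\to S(F)$. The last assertion holds because \eqref{eq:Nc} is nonincreasing in $E$.
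\end{proof}

\subsection{Tightness of the energy and relaxation}
\begin{lemma}[Moment production]\label{lem:moment}
Under \eqref{eq:hard}, every solution satisfies $\int_t^{t+1}\int x^{5/4}\,dF_\tau\,d\tau\leq C$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $\psi(x)=\frac R2(1-x/R)_+^2$, with $R$ large in terms of $N$ and $E$. Since $|\psi'|\leq1$, we have $|W\Delta\psi|\leq2$ and $RN/2-E\leq\int\psi\,dF_\tau\leq RN/2$.

Let $y\leq z$. By convexity, $\Delta\psi\leq0$ for $y\leq x\leq z$. The other values of $x\in[0,y+z]$ form a set of length $2y$, on which $\Delta\psi\leq2y$. If $y\leq2E/N$, $z\geq4R$ and $z/4\leq x\leq z/2$, then $\Delta\psi=-\psi(y)\leq-R/8$. In this range $W\sqrt x\gtrsim z^{-1/2}$, by \eqref{eq:hard}, \eqref{eq:Y} and \eqref{eq:Wavg}. Therefore
\[
 \cJ[\psi](y,z)\leq2y\sqrt z-cR\sqrt z\,\one_{\{y\leq2E/N,\ z\geq4R\}} .
\]
Integrating \eqref{eq:weak} and using $F_\tau([0,2E/N])\geq N/2$, we get
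\[
 \int_t^{t+1}\int_{[4R,\infty)}\sqrt z\,dF_\tau\,d\tau\leq C/R .
\]
Multiply by $R^{3/4}$ and sum over dyadic values of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Proposition~\ref{prop:H} gives the monotonicity of $S$. With \eqref{eq:H}, it also gives
\begin{equation}\label{eq:Dint}
 \int_0^\infty\cD(F_t)\,dt\leq C .
\end{equation}
Assume \eqref{eq:hard}. Take any sequence of solutions $F^n$ and any times $t_n\to\infty$. By \eqref{eq:Dint} and Lemma~\ref{lem:moment}, there are $\tau_n\leq t_n$ with
\[
 t_n\cD(F^n_{\tau_n})+\int x^{5/4}\,dF^n_{\tau_n}\leq C .
\]
The limit given by Lemma~\ref{lem:rigid} then has energy $E$, so it is $\Fbe$. Along a subsequence,
\[
 S(\Fbe)\geq S(F^n_{t_n})\geq S(F^n_{\tau_n})\to S(\Fbe).
\]
Since the sequences were arbitrary, $S(F_t)\to S(\Fbe)$ uniformly. Lemma~\ref{lem:CL} finishes the proof.
\end{proof}

\section{Growth estimate for low-energy mass}\label{sec:growth}

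For integers $k\geq20$, set $\eps_k=2^{-k}$ and $I_k=(2^{12}\eps_k,2^{13}\eps_k]$. Given a solution, define
\[
 A_k(t)=F_t(I_k),\qquad U_k(t)=\int(1-x/\eps_k)_+^2\,dF_t(x).
\]
We treat two settings together.
\begin{enumerate}[leftmargin=2.5em]
\item[(P)] Assumption~\ref{ass:A} and \eqref{eq:power} hold, and $a_k=\eps_k^{\eta-1}$.
\item[(S)] Assumption~\ref{ass:B} holds, and $a_k=a(64\eps_k)$.
\end{enumerate}
In both settings $a_k$ is nondecreasing, and
\begin{equation}\label{eq:Philower}
 \Phi(r,\rho)\gtrsim a_k\eps_k\qquad\text{for }r,\rho\in[\sqrt{\eps_k},1].
\end{equation}
In setting (S), we call $k$ \emph{steep} if $a_{k+1}\leq\frac32a_k$, and \emph{flat} otherwise. At a steep index, $\hp$ drops by a definite factor. Along the flat indices $a_k$ grows geometrically, so
\begin{equation}\label{eq:flat}
 \sum_{k\text{ flat}}a_k^{-\alpha}<\infty\qquad\text{for every }\alpha>0 .
\end{equation}
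In setting (P), no index is called steep. Put
\[
 \cR_k(t)=a_kA_k(t)^2+\sum_{j<k,\ j\text{ steep}}a_jA_j(t)^2 .
\]

The next estimate strengthens the one-scale estimate of \cite{LL}. From there we take the partition of a shell into cells and the use of the quadratic gain as a seed inside a logarithm. The sum over steep shells in $\cR_k$ is the new term.

\begin{proposition}[Growth estimate]\label{prop:growth}
In either setting there are $c,c_0>0$ such that every solution satisfies
\begin{equation}\label{eq:growth}
 U_k'+c_0U_k\geq c\,\cR_k\,\bigl(U_k+\eps_k^{3/2}\bigr),\qquad k\geq20 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi(x)=(1-x/\eps_k)_+^2$. For $j\leq k$, \eqref{eq:Y}, \eqref{eq:Wavg} and \eqref{eq:Philower} give
\begin{equation}\label{eq:Wlower}
 W(x,y,z)\gtrsim a_j\qquad\text{if }x\leq\eps_k\text{ and }y,z\in I_j .
\end{equation}

\step{Step 1: The quadratic term.}
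Its loss part is at most $\iint(\psi(y)+\psi(z))\sqrt{y\vee z}\,dF^{\otimes2}\lesssim U_k$. By \eqref{eq:Wlower}, its gain part is at least $c\,\eps_k^{3/2}\sum_{j\leq k}a_jA_j^2\geq c\,\eps_k^{3/2}\cR_k$.

\step{Step 2: A general bound for the cubic term.}
For an ordered triple, rewrite \eqref{eq:G} as
\[
 \cG[\psi]=W_1(\Delta_1+\Delta_2)+(W_1-W_2)(-\Delta_2)+W_3\Delta_3 .
\]
The function $\psi$ is convex, nonincreasing and nonnegative. Hence $\Delta_1+\Delta_2\geq0$, $W_3\Delta_3\geq0$ and $0\leq-\Delta_2\leq\psi(x)$. By \eqref{eq:W21}, it follows that $\cG[\psi]+4K\psi(x)\geq0$.

Now suppose that $j\leq k$ and
\begin{equation}\label{eq:config}
 x\leq\eps_k,\qquad y,z\in I_j,\qquad h=z-y\leq\eps_j/4 .
\end{equation}
Then
\begin{equation}\label{eq:Gpsi}
 \cG[\psi]=W_1\psi(x+h)+(W_1-W_2)\bigl(\psi(x)-\psi(x+h)\bigr)+W_3\bigl(\psi(x-h)-\psi(x)\bigr).
\end{equation}
We claim that, if $j=k$ or $j$ is steep,
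\begin{equation}\label{eq:claim}
 \cG[\psi]+4K\psi(x)\gtrsim a_j\psi(x).
\end{equation}

\step{Step 3: The shell $j=k$.}
If $x\leq\eps_k/2$, then $\psi(x+h)\geq1/16$, and \eqref{eq:Wlower} gives \eqref{eq:claim}. If $x>\eps_k/2$, then $h\leq x/2$. In the average $\overline\Phi(x-h,x;z-x)$ we have $\sqrt2\sigma\geq\sqrt{\eps_k}$ on at least half of the range, so $W_3\gtrsim a_k$. By convexity, the first and third terms in \eqref{eq:Gpsi} then add up to at least
\[
 ca_k\bigl(\psi(x+h)+\psi(x-h)-\psi(x)\bigr)\geq ca_k\psi(x).
\]

\step{Step 4: Steep shells.}
Let $j$ be steep, and put $P=\hp(\sqrt{2y})$. Since $\sqrt x\leq\sqrt y/64$, both arguments of $\Phi$ in $\overline\Phi(x,y;z-x)$ are at least $\frac{31}{32}\sqrt{2y}$. Hence $\sqrt{yz}\,W_1\geq(\frac{124}{64}P)^2$.

In $\overline\Phi(x,y;h)$, the first argument is at most $\frac{65}{64}\sqrt{2y}$. By \eqref{eq:Y}, the second is at most $\sqrt{32\eps_j}$. Steepness gives
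\[
 \hp(\sqrt{32\eps_j})\leq\tfrac{\sqrt3}2\,\hp(\sqrt{64\eps_j})\leq\tfrac78P .
\]
Hence $\sqrt{yz}\,W_2\leq(\frac{121}{64}P)^2$, and $W_1-W_2\gtrsim P^2/\eps_j\gtrsim a_j$. By \eqref{eq:Gpsi}, we have $\cG[\psi]\geq(W_1-W_2)\psi(x)$. This proves \eqref{eq:claim}.

\step{Step 5: Integration.}
Divide $I_j$ into $2^{14}$ intervals of length $\eps_j/4$. By Cauchy--Schwarz, the pairs $(y,z)\in I_j^2$ with $|y-z|\leq\eps_j/4$ have $F^{\otimes2}$-measure at least $2^{-14}A_j^2$. The sets \eqref{eq:config} are disjoint for distinct $j$. Therefore
\[
 \frac13\iiint\cG[\psi]\,dF^{\otimes3}\geq(c\,\cR_k-4KN^2)\,U_k .
\]
Together with Step 1, this gives \eqref{eq:growth}.
\end{proof}

We record three consequences. First, $e^{c_0t}U_k(t)$ is nondecreasing. Letting $k\to\infty$ gives
\begin{equation}\label{eq:persist}
 F_t(\{0\})\geq e^{-c_0(t-\tau)}F_\tau(\{0\}),\qquad\tau\leq t .
\end{equation}
Second, $\frac d{dt}\log(U_k+\eps_k^{3/2})\geq c\,\cR_k-c_0$, so
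\begin{equation}\label{eq:logbudget}
 c\int_{t_1}^{t_2}\cR_k\,d\tau\leq c_0(t_2-t_1)+\log\frac{N+1}{U_k(t_1)+\eps_k^{3/2}} .
\end{equation}
Third, \eqref{eq:logbudget} and a direct integration of \eqref{eq:growth} yield
\begin{equation}\label{eq:budget}
 \int_t^{t+1}\cR_k\,d\tau\leq Ck,\qquad\int_t^{t+1}\cR_kU_k\,d\tau\leq C .
\end{equation}

\section{Multiscale estimate for the mass at small positive energies}\label{sec:multi}

Define
\[
 \varpi(\eps)=\sup\int_t^{t+1}F_\tau((0,\eps])\,d\tau,
\]
where the supremum is taken over all solutions and all $t\geq0$.

\begin{proposition}[No accumulation beside the atom]\label{prop:multi}
In setting \textup{(P)}, and in setting \textup{(S)} with $\cI<\infty$, we have $\varpi(\eps)\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
The shells with $k\geq k_1$ cover $(0,2^{13}\eps_{k_1}]$. In setting (P), the first bound in \eqref{eq:budget} gives $\int_t^{t+1}A_k\,d\tau\lesssim(k/a_k)^{1/2}$, which is summable.

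Consider setting (S). Since $a$ is monotone, $\cI<\infty$ is equivalent to $\sum_k(\log k)/a_k<\infty$. Put
\[
 d_k=\frac1{a_k}-\frac1{a_{k+1}}\geq0,\qquad\omega_k=\frac{\log k}{a_k}+\frac1{k\log^2k}.
\]
Then $\sum\omega_k<\infty$, and summation by parts gives $\sum kd_k<\infty$.

Fix $\delta>0$, $k_1\geq20$ and a time. Let $n$ be the largest $k\geq k_1$ with $\sum_{j\geq k+14}A_j\geq\delta$. If there is no such $k$, let $n=k_1-1$. The shells with $j\geq k+14$ lie in $(0,\eps_k/2]$. Hence
\begin{equation}\label{eq:n}
 U_k\geq\delta/4\quad\text{for }k_1\leq k\leq n,\qquad\sum_{j\geq n+15}A_j<\delta .
\end{equation}
We estimate three groups of shells by quantities that do not involve $n$.

\step{Step 1: Shells beyond $n$.}
If $j$ is steep, then $A_j^2=\sum_{k\geq j}d_ka_jA_j^2$. If $j$ is flat, then $1/a_j\leq3d_j$, so $A_j^2\leq3d_j\cR_j$. Thus $\sum_{j\geq k_1}A_j^2\leq4\sum_{k\geq k_1}d_k\cR_k$. With \eqref{eq:n}, this gives
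\[
 \sum_{j>n}A_j\leq\delta+C\Bigl(\sum_{k\geq k_1}d_k\cR_k\Bigr)^{1/2}.
\]

\step{Step 2: Flat shells up to $n$.}
By \eqref{eq:n},
\[
 \sum_{k_1\leq k\leq n,\ k\text{ flat}}A_k\leq\sum_{k\geq k_1,\ k\text{ flat}}\Bigl(\frac{4\cR_kU_k}{\delta a_k}\Bigr)^{1/2}.
\]

\step{Step 3: Steep shells up to $n$.}
Let $\Omega_j=\sum_{k=j}^n\omega_k$. We first show that
\begin{equation}\label{eq:weights}
 \sum_{j=k_1}^n\frac1{a_j\Omega_j}\leq C,
\end{equation}
with $C$ independent of $k_1$ and $n$. If $j\leq\sqrt n$, then
\[
 \Omega_j\geq\int_j^{j^2}\frac{dv}{v\log^2v}=\frac1{2\log j}.
\]
These indices contribute at most $2\sum_j(\log j)/a_j$. If $j>\sqrt n$, then $1/a_j\leq2\omega_j/\log n$. Since $\omega_j/\Omega_j\leq\log(\Omega_j/\Omega_{j+1})$ for $j<n$, we have
\[
 \sum_{j=k_1}^n\frac{\omega_j}{\Omega_j}\leq1+\log\frac{\Omega_{k_1}}{\omega_n}\lesssim\log n .
\]
This proves \eqref{eq:weights}. Cauchy--Schwarz, an exchange of sums and \eqref{eq:n} now give
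\[
 \Bigl(\sum_{\substack{k_1\leq j\leq n\\ j\text{ steep}}}A_j\Bigr)^2
 \lesssim\sum_{\substack{k_1\leq j\leq n\\ j\text{ steep}}}a_jA_j^2\,\Omega_j
 \leq\sum_{k=k_1}^n\omega_k\cR_k
 \leq\frac4\delta\sum_{k\geq k_1}\omega_k\cR_kU_k .
\]

\step{Step 4: Integration in time.}
Add the three estimates and integrate over $[t,t+1]$. By Jensen's inequality and \eqref{eq:budget},
\[
 \varpi(2^{13}\eps_{k_1})\leq\delta+C\Bigl(\sum_{k\geq k_1}kd_k\Bigr)^{1/2}
 +\frac C{\sqrt\delta}\sum_{k\geq k_1,\ k\text{ flat}}a_k^{-1/2}
 +\frac C{\sqrt\delta}\Bigl(\sum_{k\geq k_1}\omega_k\Bigr)^{1/2}.
\]
All three series converge, the second by \eqref{eq:flat}. Let $k_1\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Finite-time condensation and strong convergence}\label{sec:cond}

\begin{proof}[Proof of Theorem~\ref{thm:cond} and Theorem~\ref{thm:sharp}\textup{(i)}]
Proposition~\ref{prop:multi} applies in both cases. For $0<\theta\leq1\leq t$ and $\eps>0$, averaging \eqref{eq:persist} over $\tau\in[t-\theta,t]$ gives
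\begin{equation}\label{eq:window}
 e^{c_0\theta}F_t(\{0\})\geq\frac1\theta\int_{t-\theta}^tF_\tau([0,\eps])\,d\tau-\frac{\varpi(\eps)}\theta .
\end{equation}

\step{Step 1: Formation of the condensate.}
Let $\eps,\delta>0$. By Lemma~\ref{lem:rigid} and the Portmanteau theorem, there is $d>0$ such that $F([0,\eps])\geq N_c-\delta$ for all $F\in\cM$ with $\cD(F)\leq d$. Thus $F([0,\eps])\geq N_c-\delta-N\cD(F)/d$ for all $F\in\cM$, and
\begin{equation}\label{eq:window2}
 e^{c_0\theta}F_t(\{0\})\geq N_c-\delta-\frac{\varpi(\eps)}\theta-\frac N{\theta d}\int_{t-\theta}^t\cD(F_\tau)\,d\tau .
\end{equation}
By \eqref{eq:Dint}, the last term tends to zero as $t\to\infty$. Letting next $\eps,\delta\to0$ and finally $\theta\to0$, we obtain $\liminf_{t\to\infty}F_t(\{0\})\geq N_c$.

Now take $\theta=1$ and $\delta=N_c/4$, and choose $\eps$ with $\varpi(\eps)\leq N_c/4$. By \eqref{eq:Dint}, there is an integer $T_*=T_*(N,E,\Phi)$ with the following property: every time interval of length $T_*$ contains a time at which the last term of \eqref{eq:window2} is at most $N_c/4$ in absolute value. At that time the atom has mass at least $e^{-c_0}N_c/4$. By \eqref{eq:persist}, the first part of \eqref{eq:cond} holds with $n_*=e^{-c_0(T_*+1)}N_c/4$.

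\step{Step 2: Strong convergence.}
Assume \eqref{eq:hard}. Since $F_t$ and $\Fbe$ have equal mass,
\[
 \bigl|F_t([0,\eps])-\Fbe([0,\eps])\bigr|\leq\eps^{-1}\|F_t-\Fbe\|_1^\circ .
\]
The right side tends to zero uniformly by Theorem~\ref{thm:relax}. With \eqref{eq:window}, we get
\[
 e^{-c_0\theta}\bigl(N_c-\varpi(\eps)/\theta\bigr)-o(1)\leq F_t(\{0\})\leq\Fbe([0,\eps])+o(1)
\]
uniformly as $t\to\infty$. Letting $\eps\to0$ and then $\theta\to0$ shows that $F_t(\{0\})\to N_c$ uniformly. Lemma~\ref{lem:CL} then gives \eqref{eq:strong}.
\end{proof}

\section{Non-condensation and sharpness of the criterion}\label{sec:non}

Assumption~\ref{ass:B} holds throughout this section. For $0<s\leq1$, define
\[
 \varphi_s(x)=(1+x/s)^{-1/2},\qquad\mu_s(x)=\bigl[(x/s-1)(2-x/s)\bigr]_+^2 ,
\]
and put
\[
 X_s(t)=\int\varphi_s\,dF_t,\qquad M_s(t)=\int\mu_s\,dF_t .
\]
Thus $X_s$ is a smoothed mass below $s$, and $M_s$ is a weighted mass in $[s,2s]$. Jensen's inequality gives $X_s\gtrsim\sqrt s$.

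The common principal growth rate of these two quantities is $R_s=\iint r_s\,dF_t^{\otimes2}$. Here $r_s$ is symmetric and, for $y\leq z$,
\[
 r_s(y,z)=\one_{\{y>4s\}}\bigl(W_1^0-W_2^0\,\one_{\{z-y>2s\}}\bigr).
\]
By Lemma~\ref{lem:coeff}(i), $0\leq r_s\lesssim a(z)\one_{\{y>4s\}}$, so $R_s\lesssim a(s)$.

There are two kinds of error. Let $\gamma(v)=\min\{v,1/v\}^{1/8}$, with $\gamma(0)=0$, and set
\[
 \gamma_s(y,z)=\gamma(y/s)+\gamma(z/s)+\gamma(|z-y|/s),\qquad\cE_s=\iint\gamma_s\,dF_t^{\otimes2}.
\]
Since $\int_0^\infty\gamma(v)\,dv/v=16$, we have
\begin{equation}\label{eq:Eint}
 \int_0^1\cE_s\,\frac{ds}s\leq48N^2 .
\end{equation}
The second error is
\[
 \Gamma_s=\iint_{s<y\leq z}q(y,z)\bigl[\chi_s(y)+\chi_s(y\wedge(z-y))\bigr]\,dF_t^{\otimes2},
\]
where $\chi_s(\ell)=\one_{\{\ell>s\}}\min\{1,(s/\ell)^{1/8}/X_s\}$.

\subsection{Upper bound for the growth of a tail}
\begin{lemma}[Tail estimate]\label{lem:upper}
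Every solution satisfies
\begin{align}
 X_s'&\leq\bigl(R_s+Ca(s)\cE_s+C\Gamma_s+C\bigr)X_s,\label{eq:upper}\\
 X_s'&\leq C\Bigl(1+\iint a\bigl(s+(y\vee z)\bigr)\,dF_t^{\otimes2}\Bigr)X_s .\label{eq:crude}
\end{align}
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_s$. By \eqref{eq:Wbasic},
\[
 \cJ[\varphi](y,z)\leq(y\vee z)^{-1/2}\int_0^{y+z}\varphi\,dx\leq3\sqrt s\lesssim X_s .
\]
For an ordered triple, write $\cG[\varphi]=(W_1-W_2)\Delta_1+W_2(\Delta_1+\Delta_2)+W_3\Delta_3$. Since $\varphi$ decreases, we have
\[
 \Delta_1\leq\varphi(x),\qquad\Delta_1+\Delta_2\leq\varphi(x+h),\qquad\Delta_3\leq\varphi(x-h)-\varphi(x)\quad(h<x).
\]
If $z>2y$, Taylor's formula at $z$ gives $\Delta_1+\Delta_2\lesssim(y/z)^2\varphi(z)\leq(y/z)^2\varphi(x+h)$. If $h<x$, the ratio $\varphi(x-h)/\varphi(x)$ is at most $1+h/s$ and at most $(1-h/x)^{-1/2}$. Lemma~\ref{lem:coeff}(i) therefore yields
\begin{gather}
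 W_3\Delta_3\lesssim a(z)\min\{1,h/s\}\,\varphi(x)\,\one_{\{h<x\}},\label{eq:W3}\\
 \cG[\varphi]\leq(W_1-W_2)\varphi(x)+Ca(z)\sqrt{y/z}\,\min\{\varphi(x),\varphi(h)\}.\label{eq:Gup}
\end{gather}
We distinguish three cases and use $\varphi(x)\leq(s/x)^{1/8}$.

\step{Case 1: $y>4s$ and $h>2s$.}
By \eqref{eq:Gup} and Lemma~\ref{lem:coeff}(ii),
\[
 \cG[\varphi]\leq r_s(y,z)\varphi(x)+Cq(y,z)\min\bigl\{\varphi(x),(s/(y\wedge h))^{1/8}\bigr\}.
\]

\step{Case 2: $y>4s$ and $h\leq2s$.}
Here $z\leq2y$. Convexity gives $\Delta_2\leq0$, so $\cG[\varphi]\leq W_1\varphi(x)+W_3\Delta_3$. By \eqref{eq:W3} and Lemma~\ref{lem:coeff}(iii),
\[
 \cG[\varphi]\leq r_s(y,z)\varphi(x)+Cq(y,z)\min\bigl\{\varphi(x),(s/y)^{1/8}\bigr\}+Ca(z)\gamma(h/s)\varphi(x).
\]

\step{Case 3: $y\leq4s$.}
Here $\varphi(x)\geq5^{-1/2}$, and we claim that
\[
 \cG[\varphi]\lesssim a(s+z)\sqrt{y/s}\,\varphi(x).
\]
For $z>8s$ this follows from \eqref{eq:Gup} and Lemma~\ref{lem:coeff}(i). For $z\leq8s$, each nonzero term of \eqref{eq:G} has $W_i\lesssim sa(s)/\sqrt{yz}$ and $|\Delta_i|\leq yz\|\varphi''\|_\infty\leq yz/s^2$. This also gives the claim.

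\medskip
The three bounds are sums of nonnegative terms, so we may drop the restriction $x\leq y$ when integrating them. For $\ell>s$ we have $\int\min\{\varphi,(s/\ell)^{1/8}\}\,dF_t\lesssim\chi_s(\ell)X_s$. This proves \eqref{eq:upper}. In each case we also have $\cG[\varphi]\lesssim a(s+z)\varphi(x)$, which proves \eqref{eq:crude}.
\end{proof}

The bound \eqref{eq:crude} controls the moment of order $-1/2$, whose role in regularity for this equation is known from \cite{Lu14,Cai}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iii)}]
Let $V=X_s/\sqrt s=\int(s+x)^{-1/2}\,dF_t$, so that $V\geq c>0$. For all $x,\ell>0$ we have $a(x)\leq a(\ell)(1+\ell/x)$. Also $s+(y\vee z)\geq\sqrt{(s+y)(s+z)}$. Taking $\ell=V^{-2}$ gives
\[
 \iint a\bigl(s+(y\vee z)\bigr)\,dF_t^{\otimes2}\leq a(\ell)(N^2+\ell V^2)\lesssim a(V^{-2}).
\]
Since $a(V^{-2})\gtrsim1$, \eqref{eq:crude} becomes $V'\leq CVa(V^{-2})$. The hypothesis says that $\int_1^\infty dV/(Va(V^{-2}))=\infty$, and $V(0)\leq\int x^{-1/2}\,dF_0$. By Osgood's lemma, $V(t)$ is bounded independently of $s$ for each $t$. Since $V(t)\geq s^{-1/2}F_t(\{0\})$, there is no atom at zero.
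\end{proof}

\subsection{Lower bound for the growth of a shell}
\begin{lemma}[Shell estimate]\label{lem:lower}
Every solution satisfies
\begin{equation}\label{eq:lower}
 M_s'\geq\bigl(R_s-Ca(s)\cE_s-C\bigr)M_s .
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\mu_s$, regarded as a function on $\mathbb R$. By \eqref{eq:Wbasic}, the quadratic term is at least $-CM_s$.

The function $\mu_1$ is Lipschitz, convex near $1$ and $2$, and positive between these points. Hence $\mu(v+d)+\mu(v-d)\geq(2-Cd/s)\mu(v)$ for all $v\in\mathbb R$ and $d\geq0$. For $P,Q\geq0$, it follows that
\begin{equation}\label{eq:PQ}
 P\bigl(\mu(v+d)-\mu(v)\bigr)+Q\bigl(\mu(v-d)-\mu(v)\bigr)\geq-\bigl(|P-Q|+C(P\wedge Q)d/s\bigr)\mu(v).
\end{equation}
Put $\lambda_s=r_s-C_1a(s)\gamma_s$, with $C_1$ large. It suffices to prove that ordered triples satisfy
\begin{equation}\label{eq:Glow}
 \cG[\mu]\geq\lambda_s(y,z)\mu(x)+\lambda_s(x,z)\mu(y)+\lambda_s(x,y)\mu(z),
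\end{equation}
since this inequality is trivial when $x=y=0$. Note that $r_s(x,z)\mu(y)=r_s(x,y)\mu(z)=0$.

\step{Case 1: $y>4s$.}
Here $\mu(y)=\mu(z)=0$, and
\[
 \cG[\mu]=W_1\mu(x)+W_2\bigl(\mu(x+h)-\mu(x)\bigr)+W_3\bigl(\mu(x-h)-\mu(x)\bigr).
\]
This is nonnegative if $\mu(x)=0$, so we may assume that $s<x<2s$. If $h>2s$, then $\cG[\mu]=(W_1-W_2)\mu(x)$, and Lemma~\ref{lem:coeff}(ii) gives \eqref{eq:Glow}. If $h\leq2s$, then $z\leq2y$. In that case \eqref{eq:PQ} and Lemma~\ref{lem:coeff}(i),(iii) give
\[
 \cG[\mu]\geq\bigl(W_1^0-Ca(s)(\sqrt{s/y}+h/s)\bigr)\mu(x),
\]
which implies \eqref{eq:Glow}.

\step{Case 2: $y\leq4s$ and $z\geq2y$.}
Here $r_s(y,z)=0$ and $W_3=0$. With $d=y-x$,
\[
 \cG[\mu]\geq-(W_1-W_2)\mu(y)+W_1\bigl(\mu(z+d)-\mu(z)\bigr)+W_2\bigl(\mu(z-d)-\mu(z)\bigr).
\]
Recall that $\mu$ is supported in $[s,2s]$. By \eqref{eq:PQ} and Lemma~\ref{lem:coeff}(i), the right side is at least
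\[
 -Ca(s)\bigl(\sqrt{s/z}\,\mu(y)+\sqrt{y/s}\,\mu(z)\bigr)\geq-Ca(s)\bigl(\gamma(z/s)\mu(y)+\gamma(y/s)\mu(z)\bigr).
\]
This gives \eqref{eq:Glow}.

\step{Case 3: $y\leq4s$ and $z<2y$.}
Again $r_s(y,z)=0$. If $\mu$ vanishes at $x$, $y$ and $z$, then $\cG[\mu]\geq0$. Otherwise $y,z\in[s/2,8s]$. Then $W_i\lesssim a(s)$ for each $i$, and $\gamma_s\gtrsim1$ on each of the three pairs. Dropping the gain terms proves \eqref{eq:Glow}.
\end{proof}

\subsection{Necessity of the integral condition}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
By part (iii), we may assume that
\begin{equation}\label{eq:osgood}
 \int_0^1\frac{ds}{sa(s)}<\infty .
\end{equation}
The part of this integral over $[s,\sqrt s]$ is at least $\log(1/s)/(2a(s))$. Hence there is $s_0\leq2^{-20}$ such that
\begin{equation}\label{eq:alog}
 a(s)\geq\log(1/s)\qquad\text{for }s\leq s_0 .
\end{equation}
In particular $a_k\gtrsim k$.

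\step{Step 1: The initial datum.}
Let $\Lambda(x)=(\log(1/x))^{1/3}$. After decreasing $s_0$, choose an absolutely continuous $F_0\in\cM$ with
\[
 F_0([0,x])=e^{-\Lambda(x)}\qquad\text{for }0<x\leq2s_0 .
\]
This is possible because the prescribed part has arbitrarily small mass and energy, and the remainder can be placed on $(2s_0,\infty)$. By subadditivity of the cube root,
\begin{equation}\label{eq:slow}
 e^{\Lambda(s)-\Lambda(x)}\lesssim(x/s)^{1/16},\qquad0<s\leq x\leq1 .
\end{equation}

Fix a solution starting from $F_0$, and fix a time $t>0$. From now on, constants may also depend on $F_0$ and $t$. For $s\leq s_0$, \eqref{eq:slow} gives $F_0([0,x])\lesssim e^{-\Lambda(s)}(x/s)^{1/16}$ for all $x\geq s$. Thus $X_s(0)\lesssim e^{-\Lambda(s)}$. Differentiating $e^{-\Lambda}$ gives $M_s(0)\gtrsim e^{-\Lambda(s)}\Lambda(s)^{-2}$. Therefore
\begin{equation}\label{eq:initial}
 \log\frac{X_s(0)}{M_s(0)}\leq\frac23\log\log\frac1s+C,\qquad s\leq s_0 .
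\end{equation}
We also have $U_k(0)\gtrsim e^{-\Lambda(\eps_k)}$, and $X_s\geq U_k/2$ when $\eps_k\leq s$. The monotonicity of $e^{c_0\tau}U_k(\tau)$ and \eqref{eq:logbudget} now yield
\begin{equation}\label{eq:small}
 X_s(\tau)\gtrsim e^{-\Lambda(s)}\quad(s\leq s_0,\ \tau\leq t),\qquad\int_0^t\cR_k\,d\tau\lesssim k^{1/3}.
\end{equation}

\step{Step 2: Integrability of $\Gamma_s$.}
Let $0<\ell\leq z$ and $\ell'=\ell\wedge s_0$. For $s<\ell'$, \eqref{eq:slow} and \eqref{eq:small} give
\[
 \chi_s(\ell)\lesssim\min\{1,e^{\Lambda(\ell')}(s/\ell')^{1/16}\}.
\]
By the monotonicity of $a$ and \eqref{eq:alog},
\[
 \int_0^{s_0}\chi_s(\ell)\,\frac{ds}{sa(s)}\lesssim\frac{\Lambda(\ell')}{a(\ell')}\leq a(\ell')^{-2/3}\leq a(z)^{-2/3}.
\]
At every time in $[0,t]$, it follows that
\begin{align*}
 \int_0^{s_0}\Gamma_s\,\frac{ds}{sa(s)}
 &\lesssim\iint_{0<y\leq z}a(z)^{1/3}(y/z)^{1/4}\,dF_\tau^{\otimes2}\\
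 &\lesssim1+\sum_{20\leq j\leq k}2^{-(k-j)/4}a_j^{1/3}A_jA_k
 \lesssim1+\sum_{k\geq20}a_k^{1/3}A_k^2 .
\end{align*}
In the last step we used $a_j\leq a_k$ and $2A_jA_k\leq A_j^2+A_k^2$.

We integrate the last sum over $[0,t]$, using \eqref{eq:small} and $a_k\gtrsim k$. A flat index $k$ contributes at most $Ca_k^{-2/3}k^{1/3}\lesssim a_k^{-1/3}$, which is summable by \eqref{eq:flat}. The steep indices in $[2^i,2^{i+1})$ together contribute at most
\[
 C2^{-2i/3}\int_0^t\cR_{2^{i+1}}\,d\tau\lesssim2^{-i/3},
\]
which is summable in $i$. With \eqref{eq:Eint} and \eqref{eq:osgood}, we conclude that
\begin{equation}\label{eq:Theta}
 \int_0^{s_0}\Theta(s)\,\frac{ds}{sa(s)}<\infty,\qquad\text{where}\quad
 \Theta(s)=\int_0^t\bigl(a(s)\cE_s+\Gamma_s+1\bigr)\,d\tau .
\end{equation}

\step{Step 3: Cancellation of the principal rate.}
By \eqref{eq:lower}, $M_s$ stays positive. Subtract the bounds for the logarithmic derivatives in \eqref{eq:upper} and \eqref{eq:lower}. The rate $R_s$ cancels, and \eqref{eq:initial} gives
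\[
 \log\frac{X_s(t)}{M_s(t)}\leq\frac23\log\log\frac1s+C+C\Theta(s),\qquad s\leq s_0 .
\]
Suppose that $n=F_t(\{0\})>0$. Then $X_s(t)\geq n$. The inequality $\log v\leq v$ with $v=a(s)M_s(t)$, together with \eqref{eq:alog}, gives
\[
 \log\frac1{M_s(t)}\geq\log a(s)-a(s)M_s(t)\geq\log\log\frac1s-a(s)M_s(t).
\]
Consequently,
\[
 \frac13\log\log\frac1s\leq C+|\log n|+C\Theta(s)+a(s)M_s(t).
\]
Divide by $sa(s)$ and integrate over $(0,s_0)$. The right side has a finite integral, by \eqref{eq:osgood}, \eqref{eq:Theta} and the bound $\int_0^1M_s(t)\,ds/s\leq N$. Hence
\[
 \int_0^{s_0}\frac{\log\log(1/s)}{\hp(\sqrt s)^2}\,ds<\infty .
\]
The substitution $s=r^2$ gives $\cI<\infty$, contrary to the hypothesis. Thus $F_t(\{0\})=0$. Since the solution and the time were arbitrary, the proof is complete.
\end{proof}

\end{document}
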